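\documentclass[10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ot}{\mathrm{o.t.}}
\newcommand{\Pk}{P_\kappa(\lambda)}
\newcommand{\Ik}{I_{\kappa,\lambda}}
\newcommand{\NS}{NS_{\kappa,\lambda}}
\newcommand{\Part}{\mathrm{Part}}
\newcommand{\res}{\upharpoonright}
\newcommand{\Proof}{{\bf Proof.} }
\newcommand{\Done}{\hfill$\square$}

\newtheorem{Th}{\bf THEOREM}[section]
\newtheorem{Pro}[Th]{\bf PROPOSITION}
\newtheorem{fact}[Th]{\bf FACT}
\newtheorem{Cor}[Th]{\bf COROLLARY}
\newtheorem{Obs}[Th]{\bf OBSERVATION}
\theoremstyle{definition}
\newtheorem{Def}[Th]{\bf DEFINITION}

\title{INEFFABILITY AND THE PARTITION PROPERTY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare Jech's partition properties of $\Pk$ with ineffability, level by level. The converse of Magidor's theorem is shown to be false: if $\kappa$ is the least cardinal that is $\beth_\omega(\kappa)$-ineffable, then $P_\kappa(\beth_\omega(\kappa))$ does not have the stationary partition property. Under GCH we identify this property, for every $\lambda > \kappa$, with a piece selection principle, and we solve a problem of Carr by deriving mild $\lambda^{<\kappa}$-ineffability from the cofinal partition property. We also answer a question of Usuba on Solovay's theorem, and two questions of Matet on piece selection.
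\end{abstract}

\section{Introduction}

A regular uncountable cardinal $\kappa$ is weakly compact just in case every two-coloring of its pairs has a cofinal homogeneous set. By a theorem of Kunen, it is ineffable just in case the homogeneous set can always be taken stationary. Jech \cite{Jech} transferred both partition properties to $\Pk$. We write $\Part(\kappa,\lambda)$ for the cofinal version, and $\Part^\ast(\kappa,\lambda)$ for the stationary one. Their expected counterparts are mild $\lambda$-ineffability and $\lambda$-ineffability.

Much is known when $\lambda$ ranges over all cardinals. By results of Magidor \cite{Magidor} and Menas \cite{Menas}, $\Part^\ast(\kappa,\lambda)$ holds for every $\lambda$ exactly when $\kappa$ is supercompact. Matet \cite{Strong} proved that if $\Part(\kappa,\lambda)$ holds for every $\lambda$, then $\kappa$ is strongly compact. For a fixed $\lambda$, two basic problems remain.
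\begin{itemize}
\item Does $\Part(\kappa,\lambda)$ imply that $\kappa$ is mildly $\lambda$-ineffable? This goes back to Carr \cite{Carr2}, and is recalled in \cite{Piece}.
\item Magidor \cite{Magidor} showed that $\Part^\ast(\kappa,\lambda)$ implies that $\kappa$ is $\lambda$-ineffable. Does the converse hold? It does if $\cf(\lambda) \geq \kappa$, by work of Kamo \cite{Kamo}, Usuba \cite{Usuba}, and Abe and Usuba \cite{AU}.
\end{itemize}

We attack both problems with the same coloring. Its construction requires that $2^{<\lambda} \leq \lambda^{<\kappa}$. This is true of every strong limit $\lambda$, of every $\lambda$ such that $\lambda^{<\lambda} = \lambda$, and therefore of every $\lambda$ under GCH. For such $\lambda$, Carr's problem has a positive solution in a strong form (see Proposition \ref{carr} and Corollary \ref{carrcor}).

\begin{Th}\label{thA}
Suppose that $\kappa < \lambda$ and $2^{<\lambda} \leq \lambda^{<\kappa}$. Then the following hold:
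\begin{enumerate}[\rm (i)]
\item $\Part(\kappa,\lambda)$ implies that $\kappa$ is mildly $\lambda^{<\kappa}$-ineffable.
\item If $\kappa$ is inaccessible but not mildly $\lambda^{<\kappa}$-ineffable, then the pairs $a \subset b$ from $\Pk$ can be colored with $\lambda^{<\kappa}$ colors so that every cofinal set receives every color.
\end{enumerate}
\end{Th}

Thus the partition property of $\Pk$ has consequences at $\lambda^{<\kappa}$, and not only at $\lambda$. For the stationary version this leads to an exact characterization (see Proposition \ref{char}).

\begin{Th}\label{thB}
Suppose that $\kappa$ is inaccessible, $\kappa < \lambda$ and $2^{<\lambda} \leq \lambda^{<\kappa}$. Then the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $\Part^\ast(\kappa,\lambda)$.
\item Given $\lambda^{<\kappa}$ partitions of $\Pk$ into two pieces, there is a normal filter on $\Pk$ containing a piece of each.
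\end{enumerate}
If $\cf(\lambda) \neq \kappa$, they are also equivalent to $\{\Pk\} \rightarrow [\NS^+]^2_{\lambda^{<\kappa}}$.
\end{Th}

With $\lambda$ partitions in place of $\lambda^{<\kappa}$, (ii) would just say that $\kappa$ is $\lambda$-ineffable. The difference is enough to refute the converse of Magidor's theorem outright (see Corollary \ref{least}). Here $\beth_\omega(\kappa)$ is the supremum of $\kappa, 2^\kappa, 2^{2^\kappa}, \dots$

\begin{Th}\label{thC}
Let $\kappa$ be the least cardinal that is $\beth_\omega(\kappa)$-ineffable, and let $\lambda = \beth_\omega(\kappa)$. Then $\Part^\ast(\kappa,\lambda)$ fails, and so does $\{\Pk\} \rightarrow [\NS^+]^2_{\lambda^+}$.
\end{Th}

It is moreover consistent that $\kappa$ is $\lambda$-ineffable while even $\Part(\kappa,\lambda)$ fails (Proposition \ref{forcing}).

To pass from $\lambda$ to $\lambda^{<\kappa}$ we use a local form of Solovay's theorem \cite{Solovay} on the Singular Cardinal Hypothesis. Usuba \cite{Usuba} proved it for $\cf(\lambda) \geq \kappa$ and asked about the other cofinalities. Matet \cite{Piece} settled the uncountable ones. We treat cofinality $\omega$, which completes the answer (see Corollary \ref{arith}).

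\begin{Th}\label{thD}
If $\kappa$ is mildly $\lambda$-ineffable and $\cf(\lambda) < \kappa$, then $\lambda^{<\kappa} = \lambda^+$.
\end{Th}

Finally, Matet \cite{Piece} asked whether the piece selection principle $PS^+(\kappa,\kappa,\lambda)$ can hold for all $\lambda$ at a cardinal $\kappa$ that is not inaccessible. It cannot (see Corollary \ref{pscor}).

\begin{Th}\label{thE}
$PS^+(\kappa,\kappa,\lambda)$ holds for every $\lambda \geq \kappa$ if and only if $\kappa$ is strongly compact.
\end{Th}

Let us say what is owed to earlier work. In our coloring each $a \in \Pk$ guesses a few potential homogeneous sets and defeats them. This plan is a familiar one (compare \cite{Strong,Square}), but guessing a whole ideal costs an exponential. The new point is that a small fragment of the ideal suffices, because fragments of different heights can be separated from one another (Proposition \ref{refine}).

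The implication (ii) $\rightarrow$ (i) of Theorem \ref{thB} uses the method of Menas \cite{Menas} and Kamo \cite{Kamo}. It is close to the main result of Matet and Usuba \cite{MU}, who obtain homogeneous sets from the Shelah property of $P_\kappa(\lambda^{<\kappa})$ when $\lambda^{<\lambda} = \lambda^{<\kappa}$ (see also \cite{UsubaRIMS}). We prove it for completeness, our contribution being the other direction. Abe \cite{Abe} showed that $\lambda$-ineffability need not imply $\lambda^{<\kappa}$-ineffability, and Usuba \cite{Usuba} that it is much weaker than $\Pi^1_1$-indescribability of $\Pk$ when $2^\lambda = \lambda^{<\kappa}$. The reflection step in Theorem \ref{thC} is of the same kind. The proof of Theorem \ref{thD} borrows from Solovay's argument and from Viale's covering matrices \cite{Viale}, and that of Theorem \ref{thE} from the shift graphs of Erd\H{o}s and Hajnal \cite{EH}.

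Section 2 collects definitions and quoted results, and Section 3 computes $\lambda^{<\kappa}$. Section 4 contains the combinatorial core. It is applied to cofinal homogeneous sets in Section 5, and to stationary ones in Section 6. Section 7 deals with $PS^+$.

\section{Ineffability and partition relations}

{\bf From now on $\kappa$ stands for a regular uncountable cardinal, and $\lambda$ for a cardinal with $\lambda \geq \kappa$.} Inaccessible means strongly inaccessible, and $\subset$ is proper inclusion.

\begin{Def}
$P_\kappa(Z)$ is the set of all subsets of $Z$ of size less than $\kappa$. Ideals are assumed to be proper. For an ideal $J$ on $\Pk$, $J^\ast$ is the dual filter, $J^+$ is the collection of sets not in $J$, and $J \vert A = \{X : X \cap A \in J\}$ for $A \in J^+$. We write $\Ik$ and $\NS$ for the ideals of noncofinal and of nonstationary subsets of $\Pk$.

$J$ is \emph{fine} if $\Ik \subseteq J$. It is \emph{normal} if it is fine, $\kappa$-complete and closed under diagonal unions. It \emph{decides} a family $\mathcal W$ of subsets of $\Pk$ if $\mathcal W \subseteq J \cup J^\ast$.
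\end{Def}

Recall that $\NS$ is the smallest normal ideal. Recall also that every club subset of $\Pk$ includes one of the form
\[ C_f = \{a \in \Pk : a \cap \kappa \in \kappa \text{ and } a \text{ is closed under } f\}, \]
where $f : P_\omega(\lambda) \rightarrow \lambda$.

\begin{Def}
For a function $F$ on $\Pk \times \Pk$ and $H \subseteq \Pk$, put $F[H] = \{F(a,b) : a, b \in H \text{ and } a \subset b\}$. Given an ideal $J$ and a cardinal $\rho \geq 2$, $\{\Pk\} \rightarrow [J^+]^2_\rho$ means that for every $F : \Pk \times \Pk \rightarrow \rho$, there is $H \in J^+$ with $F[H] \neq \rho$.

For $\rho = 2$ this relation is denoted by $\Part(\kappa,\lambda)$ if $J = \Ik$, and by $\Part^\ast(\kappa,\lambda)$ if $J = \NS$.
\end{Def}

The relation becomes weaker as $\rho$ increases.

\begin{Def}
A \emph{list} is a sequence $\langle s_a : a \in \Pk \rangle$ with $s_a \subseteq a$. We say that $\kappa$ is \emph{$\lambda$-ineffable} if for every list there is $S \subseteq \lambda$ such that $\{a : s_a = S \cap a\}$ is stationary. It is \emph{mildly $\lambda$-ineffable} if for every list there is $S \subseteq \lambda$ such that each $z \in \Pk$ is included in some $a$ with $s_a \cap z = S \cap z$.
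\end{Def}

Clearly the first property implies the second.

\begin{fact}\label{mild}
\begin{enumerate}[\rm (i)]
\item {\rm (\cite{Carr1})} If $\kappa$ is mildly $\lambda$-ineffable, then it is weakly compact, and hence inaccessible.
\item {\rm (\cite{Jech,DZ})} $\kappa$ is strongly compact if and only if it is mildly $\lambda$-ineffable for every $\lambda \geq \kappa$.
\item {\rm (\cite{Usuba})} If $\kappa$ is mildly $\lambda$-ineffable and $\cf(\lambda) \geq \kappa$, then $\lambda^{<\kappa} = \lambda$.
\item {\rm (\cite[Proposition 7.11]{Piece})} If $\kappa$ is mildly $\lambda$-ineffable and $\omega < \cf(\lambda) < \kappa$, then $\lambda^{<\kappa} = \lambda^+$.
\end{enumerate}
\end{fact}

\begin{fact}\label{part}
\begin{enumerate}[\rm (i)]
\item {\rm (\cite{Jech})} $\Part(\kappa,\lambda)$ implies that $\kappa$ is weakly compact.
\item {\rm (\cite{Magidor})} $\Part^\ast(\kappa,\lambda)$ implies that $\kappa$ is $\lambda$-ineffable.
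\item {\rm (\cite{Kamo,AU})} If $\kappa$ is $\lambda$-ineffable and $\cf(\lambda) \geq \kappa$, then $\Part^\ast(\kappa,\lambda)$ holds.
\end{enumerate}
\end{fact}

It will be convenient to view mild ineffability as a compactness property.

\begin{Def}
A \emph{condition} on a set $Z$ is a function from a member of $P_\kappa(Z)$ to $2$. A set $T$ of conditions on $Z$ is \emph{full} if it is closed under restrictions, and every $z \in P_\kappa(Z)$ is the domain of some member of $T$. A \emph{branch} of $T$ is a function $p : Z \rightarrow 2$ such that $p \res z \in T$ for all $z \in P_\kappa(Z)$.
\end{Def}

\begin{Obs}\label{compact}
$\kappa$ is mildly $\lambda$-ineffable if and only if every full set of conditions on a set of size at most $\lambda$ has a branch.
\end{Obs}

\Proof Let $T$ be full on $Z \subseteq \lambda$. For $a \in \Pk$, pick $t_a \in T$ with domain $a \cap Z$, and put $s_a = t_a^{-1}(\{1\})$. If $S$ is given by mild ineffability, its characteristic function on $Z$ is a branch. Conversely, given a list, view each $s_a$ as a function from $a$ to $2$. The restrictions of these functions form a full set, and any branch yields the required $S$.
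\Done

\medskip

In particular, mild $\lambda$-ineffability implies mild $\chi$-ineffability for $\kappa \leq \chi \leq \lambda$.

\begin{Obs}\label{cofkappa}
Let $\nu > 2^\kappa$ be a cardinal of cofinality $\kappa$. If $\kappa$ is mildly $\chi$-ineffable whenever $\kappa \leq \chi < \nu$, then it is mildly $\nu$-ineffable.
\end{Obs}

\Proof Consider the conditions $t$ on $P(\kappa)$ for which there are $\kappa$ many $\alpha < \kappa$ such that for all $X \in \dom(t)$, $\alpha \in X$ iff $t(X) = 1$. They form a full set since $\kappa$ is inaccessible. A branch is the characteristic function of a uniform, $\kappa$-complete ultrafilter $U$ on $\kappa$.

Now let $T$ be full on $\nu$, and let $\langle \nu_i : i < \kappa \rangle$ be increasing and cofinal in $\nu$. For each $i$, pick a branch $p_i : \nu_i \rightarrow 2$ of $\{t \in T : \dom(t) \subseteq \nu_i\}$. Let $p(\alpha)$ be the value taken by $p_i(\alpha)$ for $U$-almost all $i$. Given $z \in P_\kappa(\nu)$, we have $p \res z = p_i \res z$ for $U$-almost all $i$. So $p$ is a branch of $T$.
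\Done

\begin{Obs}\label{decide}
Suppose that $\kappa$ is inaccessible and $\nu$ is a cardinal with $\kappa \leq \nu \leq \lambda^{<\kappa}$. If every family of at most $\nu$ subsets of $\Pk$ is decided by a $\kappa$-complete, fine ideal, then $\kappa$ is mildly $\nu$-ineffable.
\end{Obs}

\Proof Pick distinct $c_\alpha \in \Pk$ for $\alpha < \nu$. For $b \in \Pk$, the set $\hat b = \{\alpha < \nu : c_\alpha \subseteq b\}$ has size at most $2^{|b|} < \kappa$. Given a list $\langle s_x : x \in P_\kappa(\nu) \rangle$, put $W_\alpha = \{b : \alpha \in s_{\hat b}\}$. Let $J$ be a $\kappa$-complete, fine ideal deciding these sets, and set $S = \{\alpha : W_\alpha \in J^\ast\}$. For $z \in P_\kappa(\nu)$, there is $b$ such that for all $\alpha \in z$, $c_\alpha \subseteq b$, and $b \in W_\alpha$ iff $\alpha \in S$. Then $z \subseteq \hat b$ and $s_{\hat b} \cap z = S \cap z$.
\Done

\section{Cardinal arithmetic}

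The usual proofs of Solovay's theorem apply compactness at $\lambda^+$. We will use a scale to move the argument down to $\lambda$.

\begin{fact}\label{scale}
{\rm (\cite[Theorem 1.5, p.~50]{Shelah})} Suppose that $\cf(\lambda) = \omega$. Then there are an increasing sequence $\langle \mu_n : n < \omega \rangle$ of regular cardinals with supremum $\lambda$, and $f_\alpha \in \prod_n \mu_n$ for $\alpha < \lambda^+$, such that every member of $\prod_n \mu_n$ is eventually strictly below some $f_\alpha$.
\end{fact}

\begin{Pro}\label{cover}
Suppose that $\cf(\lambda) = \omega$ and $\kappa$ is mildly $\lambda$-ineffable. Then $\cov(\lambda,\lambda,\omega_1,2) \leq \lambda^+$. That is, there are $\lambda^+$ members of $P_\lambda(\lambda)$ such that every countable subset of $\lambda$ is included in one of them.
\end{Pro}

\Proof Let $\mu_n$ and $f_\alpha$ be as in Fact \ref{scale}. Write each $\beta < \lambda^+$ as an increasing union $\bigcup_n D(n,\beta)$, where $|D(n,\beta)| \leq \mu_n$. Put
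\[ S_n(\beta) = \{f_\alpha(n+1) : \alpha \in D(n,\beta)\}. \]
This is a subset of $\mu_{n+1}$ of size at most $\mu_n$. Set $Z = \bigcup_n (\{n\} \times \mu_{n+1})$ and $S(\beta) = \bigcup_n (\{n\} \times S_n(\beta))$.

Consider the conditions on $Z$ that agree with the characteristic function of $S(\beta)$ for $\lambda^+$ many $\beta$. They form a full set since $\kappa$ is inaccessible. As $|Z| = \lambda$, Observation \ref{compact} yields a subset $S = \bigcup_n (\{n\} \times S_n)$ of $Z$ such that for each $z \in P_\kappa(Z)$,
\begin{equation}\label{agree}
S \cap z = S(\beta) \cap z \quad \text{for $\lambda^+$ many $\beta$.}
\end{equation}

{\bf Claim 1.} There is $m < \omega$ such that $S_n$ is cofinal in $\mu_{n+1}$ for all $n \geq m$.

\smallskip

{\bf Proof of Claim 1.} Given $\alpha < \lambda^+$, apply (\ref{agree}) to $z = \{(n, f_\alpha(n+1)) : n < \omega\}$, with $\beta > \alpha$. Since $\alpha \in D(n,\beta)$ for all large $n$, we get that $f_\alpha(n+1) \in S_n$ for all large $n$. But if infinitely many $S_n$ were bounded, some $f_\alpha$ would exceed almost all of these bounds. This proves the claim.

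\medskip

For $n \geq m$, fix a one-to-one $\pi_n : \mu_{n+1} \rightarrow S_n$. For $\beta < \lambda^+$, pick $e^\beta_n : \mu_n \rightarrow \mu_{n+1}$ whose range includes $\pi_n^{-1}(S_n(\beta))$. If $y \subseteq \lambda$ is countable, then
\[ \{(n, \pi_n(\eta)) : n \geq m \text{ and } \eta \in y \cap \mu_{n+1}\} \]
is a countable subset of $S$, so by (\ref{agree}) it is included in some $S(\beta)$. For this $\beta$, the range of $e^\beta_n$ includes $y \cap \mu_{n+1}$ for every $n \geq m$.

For $k \geq m$ and $\gamma < \lambda^+$, let $X(k,\gamma)$ be the closure of $\mu_k$ under the partial functions $e^\beta_n$ with $n \geq m$ and $\beta \in D(k,\gamma)$. It has size $\mu_k$.

\medskip

{\bf Claim 2.} Every countable $y \subseteq \lambda$ is included in some $X(k,\gamma)$.

\smallskip

{\bf Proof of Claim 2.} Starting with $y_0 = y$, choose a nondecreasing sequence of countable sets $y_\xi \subseteq \lambda$, and ordinals $\beta_\xi < \lambda^+$, for $\xi < \omega_1$, so that for all $n \geq m$,
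\[ y_\xi \cap \mu_{n+1} \subseteq \{e^{\beta_\xi}_n(\zeta) : \zeta \in y_{\xi+1} \cap \mu_n\}. \]
Take $\gamma < \lambda^+$ above every $\beta_\xi$. There are $k \geq m$ and $\xi_0 < \xi_1 < \cdots$ such that $\beta_{\xi_i} \in D(k,\gamma)$ for all $i < \omega$. Put $y^\ast = \bigcup_i y_{\xi_i}$.

We check by induction on $n \geq k$ that $y^\ast \cap \mu_n \subseteq X(k,\gamma)$. This is clear for $n = k$. Any member of $y^\ast \cap \mu_{n+1}$ has the form $e_n^{\beta_{\xi_i}}(\zeta)$ with $\zeta \in y^\ast \cap \mu_n$, which gives the inductive step. Hence $y \subseteq y^\ast \subseteq X(k,\gamma)$. The claim and the proposition follow.
\Done

\begin{Cor}\label{arith}
Suppose that $\cf(\lambda) < \kappa$ and $\kappa$ is mildly $\lambda$-ineffable. Then $\lambda^{<\kappa} = \lambda^+$. If moreover $2^{<\lambda} \leq \lambda^{<\kappa}$, then $2^\lambda = \lambda^+$.
\end{Cor}

\Proof For the first assertion we may assume, by Fact \ref{mild} (iv), that $\cf(\lambda) = \omega$. By Fact \ref{mild} (iii), $\chi^{<\kappa} < \lambda$ for all $\chi < \lambda$. So Proposition \ref{cover} gives $\lambda^\omega = \lambda^+$. A member of $\Pk$ is determined by countably many of its proper initial segments, whence $\lambda^{<\kappa} = \lambda^\omega$.

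For the second assertion, $2^\lambda = (2^{<\lambda})^{\cf(\lambda)} \leq (\lambda^{<\kappa})^{\cf(\lambda)} = \lambda^{<\kappa}$.
\Done

\section{Wide trees}

{\bf In this section $\kappa$ is inaccessible.}

\begin{Def}
Let $\delta$ be an ordinal. A \emph{$\delta$-tree} is a nonempty set $T$ of conditions on $\delta$ such that
\begin{itemize}
\item $T$ is closed under restrictions;
\item if $t \in T$ and $\dom(t) \subseteq z \in P_\kappa(\delta)$, then the set $T(t,z)$ of all extensions of $t$ in $T$ with domain $z$ is nonempty.
\end{itemize}
A member $t$ of $T$ is \emph{wide} if the cardinals $|T(t,z)|$ are unbounded in $\kappa$. We call $T$ \emph{wide} if the empty condition is wide.
\end{Def}

Note that $|T(t,z)|$ is less than $\kappa$, and that it does not decrease as $z$ grows.

\begin{Obs}\label{wide}
Let $T$ be a $\delta$-tree. Then the following hold:
\begin{enumerate}[\rm (i)]
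\item If $t \in T$ is wide, then so are its restrictions, and each $T(t,z)$ has a wide member.
\item If $T$ is not wide, then there is $t \in T$ such that each $T(t,z)$ is a singleton.
\end{enumerate}
\end{Obs}

\Proof (i): The first assertion is clear. If no $s \in T(t,z)$ is wide, pick for each such $s$ a bound $\sigma_s < \kappa$ for the cardinals $|T(s,z')|$. Then $\sum_s \sigma_s < \kappa$ bounds the cardinals $|T(t,z')|$.

(ii): Suppose that there is no such $t$, and let $\sigma < \kappa$ be a cardinal. Build an increasing sequence $\langle z_\varepsilon : \varepsilon \leq \sigma \rangle$ in $P_\kappa(\delta)$ so that every member of $T$ with domain $z_\varepsilon$ has two extensions in $T$ with domain $z_{\varepsilon+1}$. Fix $t \in T$ with domain $z_\sigma$. For each $\varepsilon < \sigma$, some member of $T$ with domain $z_\sigma$ agrees with $t$ on $z_\varepsilon$ but not on $z_{\varepsilon+1}$. These $\sigma$ conditions are distinct. Thus $T$ is wide.
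\Done

\medskip

Conditions with disjoint domains are always compatible, so trees living on unrelated sets cannot be separated. Trees living on initial segments can.

\begin{Pro}\label{refine}
Let $E$ be a set of size less than $\kappa$, and for $i \in E$, let $T_i$ be a wide $\delta_i$-tree. Then there are pairwise incompatible conditions $t_i \in T_i$ for $i \in E$.
\end{Pro}

\Proof We may assume that $E$ is an ordinal $\gamma < \kappa$, and that $\delta_i \leq \delta_j$ whenever $i < j < \gamma$. Fix a cardinal $\sigma$ with $|\gamma| < \sigma < \kappa$. Construct a nondecreasing sequence $\langle z_\varepsilon : \varepsilon \leq \gamma \rangle$ of sets of ordinals of size less than $\kappa$ with the following property: for all $i, \varepsilon < \gamma$, every wide member of $T_i$ with domain $z_\varepsilon \cap \delta_i$ has at least $\sigma$ extensions in $T_i$ with domain $z_{\varepsilon+1} \cap \delta_i$. This is possible because each step involves fewer than $\kappa$ requirements.

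By Observation \ref{wide} (i), we may pick a wide $r_i \in T_i$ with domain $z_\gamma \cap \delta_i$. Then $r_i \res (z_i \cap \delta_i)$ is wide too. Since $\sigma > |\gamma|$, it has an extension $t_i \in T_i$ with domain $z_{i+1} \cap \delta_i$ such that
\[ t_i \neq r_j \res (z_{i+1} \cap \delta_i) \quad \text{whenever } i < j < \gamma. \]
Now let $i < j < \gamma$. The condition $t_j$ agrees with $r_j$ on $z_j \cap \delta_j$, a set that includes $z_{i+1} \cap \delta_i$. Hence $t_j$ is incompatible with $t_i$.
\Done

\begin{Def}
A cardinal $\nu \geq \kappa$ is \emph{$\theta$-guessable} if there is a family $\mathcal C$ of size at most $\theta$ such that
\begin{itemize}
\item each member of $\mathcal C$ is a wide $\delta$-tree for some $\delta \leq \nu$;
\item every wide $\nu$-tree includes a member of $\mathcal C$.
\end{itemize}
\end{Def}

\begin{Obs}\label{guess}
Each of the following implies that $\nu$ is $\theta$-guessable:
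\begin{enumerate}[\rm (a)]
\item $2^{(\nu^{<\kappa})} \leq \theta$.
\item $\cf(\nu) \neq \kappa$, $2^{<\nu} \leq \theta$, and $\kappa$ is mildly $\chi$-ineffable whenever $\kappa \leq \chi < \nu$.
\end{enumerate}
\end{Obs}

\Proof Under (a), take for $\mathcal C$ the family of all wide $\nu$-trees.

Assume (b), so that $\nu > \kappa$. For $\kappa \leq \delta < \nu$ and a set $B$ of $\kappa$ many functions from $\delta$ to $2$, the set
\[ T_B = \{p \res z : p \in B \text{ and } z \in P_\kappa(\delta)\} \]
is a $\delta$-tree. Let $\mathcal C$ consist of those $T_B$ that are wide. Then $|\mathcal C| \leq \sum_{\kappa \leq \delta < \nu} (2^{|\delta|})^\kappa = 2^{<\nu} \leq \theta$.

Let $T$ be a wide $\nu$-tree. For $\delta < \nu$, put $T^\delta = \{t \in T : \dom(t) \subseteq \delta\}$.

\medskip

{\bf Claim.} $T^\delta$ is wide for some $\delta$ with $\kappa \leq \delta < \nu$.

\smallskip

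{\bf Proof of the claim.} That $T$ is wide is witnessed by $\kappa$ many members of $P_\kappa(\nu)$. If $\cf(\nu) > \kappa$, they have a common bound. If $\cf(\nu) < \kappa$, let $\langle \delta_i : i < \cf(\nu) \rangle$ be cofinal in $\nu \setminus \kappa$. Suppose that for each $i$, some $\sigma_i < \kappa$ bounds the cardinals $|T^{\delta_i}(\emptyset,z)|$. A condition is determined by its restrictions to the $\delta_i$, so $\prod_i \sigma_i < \kappa$ bounds the cardinals $|T(\emptyset,z)|$. This is a contradiction, and the claim follows.

\medskip

Fix such a $\delta$. Every $t \in T^\delta$ extends to a branch of $T^\delta$, by Observation \ref{compact} applied to the full set $\{s \in T^\delta : s \cup t \in T^\delta\}$. For each cardinal $\sigma < \kappa$, choose $\sigma$ distinct members of $T^\delta$ with a common domain, and extend each of them to a branch. If $B$ is the set of all these branches, then $T_B \in \mathcal C$ and $T_B \subseteq T$.
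\Done

\medskip

We can now define the coloring.

\begin{Pro}\label{coloring}
Put $\theta = \lambda^{<\kappa}$. Let $\nu$ be $\theta$-guessable, and let $\mathcal W = \{W_\alpha : \alpha < \nu\}$ be a family of subsets of $\Pk$. Then there is $F : \Pk \times \Pk \rightarrow \theta$ such that every $\kappa$-complete ideal $J$ on $\Pk$ satisfies one of the following:
\begin{enumerate}[\rm (i)]
\item $J \vert A$ decides $\mathcal W$ for some $A \in J^+$.
\item For each $\xi < \theta$, there is $c \in \Pk$ such that $\{b : F(a,b) = \xi\} \in J^+$ whenever $c \subseteq a \in \Pk$.
\end{enumerate}
\end{Pro}

\Proof For a condition $t$ on $\nu$, let $[t]$ be the set of all $b \in \Pk$ such that for each $\alpha \in \dom(t)$, $b \in W_\alpha$ iff $t(\alpha) = 1$. Incompatible conditions give disjoint sets.

Let $\mathcal C$ witness that $\nu$ is $\theta$-guessable, and enumerate $\mathcal C \times \theta$ as $\langle (T_c, \xi_c) : c \in \Pk \rangle$. Each $a \in \Pk$ has fewer than $\kappa$ subsets. So by Proposition \ref{refine} there are pairwise incompatible $t^a_c \in T_c$ for $c \subseteq a$. Put $F(a,b) = \xi_c$ if $c \subseteq a$ and $b \in [t^a_c]$, and $F(a,b) = 0$ if there is no such $c$.

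Let $J$ be a $\kappa$-complete ideal. Since $\kappa$ is inaccessible, $T = \{t : [t] \in J^+\}$ is a $\nu$-tree.

\underline{Case 1}: $T$ is not wide. Let $t$ be as in Observation \ref{wide} (ii). For each $\alpha < \nu$, exactly one of $[t] \cap W_\alpha$ and $[t] \setminus W_\alpha$ lies in $J^+$. So (i) holds with $A = [t]$.

\underline{Case 2}: $T$ is wide. Given $\xi < \theta$, there is $c$ with $T_c \subseteq T$ and $\xi_c = \xi$. If $c \subseteq a$, then $[t^a_c] \in J^+$, and $F(a,b) = \xi$ for all $b \in [t^a_c]$. So (ii) holds.
\Done

\begin{Cor}\label{main}
Suppose that $\nu$ is $\lambda^{<\kappa}$-guessable, and that $\{\Pk\} \rightarrow [K^+]^2_{\lambda^{<\kappa}}$ holds, where $K$ is a $\kappa$-complete, fine ideal. Then every family of at most $\nu$ subsets of $\Pk$ is decided by $K \vert A$ for some $A \in K^+$.
\end{Cor}

\Proof Let $F$ be given by Proposition \ref{coloring}. Pick $H \in K^+$ and $\xi \in \lambda^{<\kappa} \setminus F[H]$, and put $J = K \vert H$. As $K$ is fine, $H$ is cofinal, and $\{b : F(a,b) = \xi\} \in J$ for all $a \in H$. Thus (ii) fails for $J$, and (i) gives the result.
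\Done

\section{Cofinal homogeneous sets}

\begin{Pro}\label{carr}
Suppose that $\kappa$ is inaccessible, $\kappa < \lambda$ and $2^{<\lambda} \leq \lambda^{<\kappa}$. If $\{\Pk\} \rightarrow [\Ik^+]^2_{\lambda^{<\kappa}}$ holds, then $\kappa$ is mildly $\lambda^{<\kappa}$-ineffable.
\end{Pro}

\Proof Put $\theta = \lambda^{<\kappa}$. Suppose otherwise, and let $\nu \leq \theta$ be the least cardinal $\geq \kappa$ such that $\kappa$ is not mildly $\nu$-ineffable. By Corollary \ref{main} and Observation \ref{decide}, $\nu$ is not $\theta$-guessable. Hence (a) and (b) of Observation \ref{guess} both fail. We derive a contradiction in each of the following cases.

\underline{Case 1}: $\nu = \kappa$. Then $2^{(\nu^{<\kappa})} = 2^\kappa \leq 2^{<\lambda} \leq \theta$, so (a) holds.

\underline{Case 2}: $\nu \leq \lambda$ and $\cf(\nu) \neq \kappa$. Then (b) holds.

\underline{Case 3}: $\kappa < \nu \leq \lambda$ and $\cf(\nu) = \kappa$. By Fact \ref{mild} (iii), $\chi^{<\kappa} \leq \chi^+ < \nu$ whenever $\kappa \leq \chi < \nu$, and therefore $\nu^{<\kappa} = \nu$. If $\nu < \lambda$, then (a) holds. If $\nu = \lambda$, then $2^\kappa \leq \theta = \nu$, and the inequality is strict by K\"onig's theorem. This contradicts Observation \ref{cofkappa}.

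\underline{Case 4}: $\lambda < \nu$. Then $\kappa$ is mildly $\lambda$-ineffable and $\lambda < \theta$, so $\cf(\lambda) < \kappa$ by Fact \ref{mild} (iii). By Corollary \ref{arith}, $\nu = \theta = \lambda^+ = 2^\lambda$. Thus (b) holds.
\Done

\begin{Cor}\label{carrcor}
Suppose that $\kappa < \lambda$ and $2^{<\lambda} \leq \lambda^{<\kappa}$. Then $\Part(\kappa,\lambda)$ implies that $\kappa$ is mildly $\lambda^{<\kappa}$-ineffable.
\end{Cor}

\Proof By Fact \ref{part} (i) and Proposition \ref{carr}.
\Done

\begin{Cor}\label{ideal}
Suppose that $\kappa$ is inaccessible, $\cf(\lambda) \neq \kappa$ and $2^{<\lambda} \leq \lambda^{<\kappa}$. Let $K$ be a $\kappa$-complete, fine ideal such that $\{\Pk\} \rightarrow [K^+]^2_{\lambda^{<\kappa}}$ holds. Then every family of at most $\lambda^{<\kappa}$ subsets of $\Pk$ is decided by $K \vert A$ for some $A \in K^+$.
\end{Cor}

\Proof Put $\theta = \lambda^{<\kappa}$. Since $K^+ \subseteq \Ik^+$, $\kappa$ is mildly $\theta$-ineffable by Proposition \ref{carr}. If $\cf(\lambda) > \kappa$, then $\theta = \lambda$ by Fact \ref{mild} (iii). If $\cf(\lambda) < \kappa$, then $\theta = \lambda^+ = 2^\lambda$ by Corollary \ref{arith}. Either way, $\nu = \theta$ satisfies (b) of Observation \ref{guess}, and Corollary \ref{main} applies.
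\Done

\medskip

We next show that $\lambda$-ineffability does not guarantee even cofinal homogeneous sets.

\begin{Pro}\label{forcing}
It is consistent, relative to a supercompact cardinal, that $\kappa$ is $\lambda$-ineffable and $\{\Pk\} \rightarrow [\Ik^+]^2_{\lambda^+}$ fails, where $\lambda = \beth_\omega(\kappa)$.
\end{Pro}

\Proof By \cite{Laver} we may assume that $\kappa$ is supercompact, and remains so after any $\kappa$-directed closed forcing. Let $\mathbb S$ be the usual forcing that adds, by initial segments, a nonreflecting stationary set $S \subseteq \{\alpha < \lambda^+ : \cf(\alpha) = \omega\}$ (see \cite{Cummings}). In $V[S]$, let $\mathbb T$ shoot a club through $\lambda^+ \setminus S$ by closed initial segments. The pairs whose two components have the same last point form a dense, $\lambda^+$-directed closed subset of $\mathbb S \ast \mathbb T$. So $\mathbb S \ast \mathbb T$ adds no $\lambda$-sequences of ordinals, and $\kappa$ is supercompact, hence $\lambda$-ineffable, in the final extension.

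It follows that $\kappa$ is $\lambda$-ineffable in $V[S]$. Indeed, $V[S]$ and the final extension have the same subsets of $\lambda$ and the same sets $C_f$.

Work in $V[S]$, and suppose that $\kappa$ is mildly $\lambda^+$-ineffable. For $\alpha \in S$, fix an increasing cofinal map $\ell_\alpha : \omega \rightarrow \alpha$. Since $S$ does not reflect, a standard induction on $\beta < \lambda^+$ shows that the ranges of the $\ell_\alpha$ for $\alpha \in S \cap \beta$ have pairwise disjoint tails. So there is $k_\beta : S \cap \beta \rightarrow \omega$ such that $\alpha \mapsto \ell_\alpha(k_\beta(\alpha))$ is one-to-one.

Consider the conditions on $S \times \omega$ that are restrictions of the characteristic function of some $k_\beta$ as a subset of $(S \cap \beta) \times \omega$. They form a full set. Looking at the sets $\{\alpha, \alpha'\} \times \omega$, we see that a branch yields $k : S \rightarrow \omega$ such that $\alpha \mapsto \ell_\alpha(k(\alpha))$ is one-to-one. This contradicts Fodor's lemma.

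Thus $\kappa$ is not mildly $\lambda^+$-ineffable in $V[S]$. Now apply Corollary \ref{arith} and Proposition \ref{carr}.
\Done

\medskip

{\bf QUESTION.} Does Corollary \ref{carrcor} remain true if $2^{<\lambda} \leq \lambda^{<\kappa}$ is weakened to $2^\kappa \leq \lambda^{<\kappa}$?

\section{Stationary homogeneous sets}

\begin{Def}
The \emph{normal piece selection principle} $NPS(\kappa,\lambda)$ asserts that every family of at most $\lambda^{<\kappa}$ subsets of $\Pk$ is decided by a normal ideal.
\end{Def}

\begin{Obs}\label{nps}
\begin{enumerate}[\rm (i)]
\item $NPS(\kappa,\lambda)$ implies that $\kappa$ is $\lambda$-ineffable. The converse holds if $\cf(\lambda) \geq \kappa$.
\item $NPS(\kappa,\lambda)$ implies $NPS(\kappa,\chi)$ for every cardinal $\chi$ with $\kappa \leq \chi \leq \lambda$.
\end{enumerate}
\end{Obs}

\Proof (i): Given a list, let $J$ be a normal ideal deciding the sets $W_\alpha = \{a : \alpha \in s_a\}$, and put $S = \{\alpha : W_\alpha \in J^\ast\}$. By normality, $\{a : s_a = S \cap a\}$ lies in $J^\ast$, so it is stationary.

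For the converse, $\lambda^{<\kappa} = \lambda$ by Fact \ref{mild} (iii). Given $W_\alpha$ for $\alpha < \lambda$, put $s_a = \{\alpha \in a : a \in W_\alpha\}$. If $A = \{a : s_a = S \cap a\}$ is stationary, then $\NS \vert A$ decides every $W_\alpha$.

(ii): The image of a normal ideal under $a \mapsto a \cap \chi$ is a normal ideal on $P_\kappa(\chi)$.
\Done

\medskip

For $\cf(\lambda) < \kappa$ we will use an ultrapower.

\begin{Obs}\label{ultra}
Suppose that $\cf(\lambda) < \kappa$, $2^\lambda = \lambda^+$ and $NPS(\kappa,\lambda)$ holds. Let $F \in H(\lambda^{++})$. Then there are a transitive $M \prec H(\lambda^{++})$ including $H(\lambda^+) \cup \{F\}$, a normal ideal $J$ on $\Pk$, and an elementary embedding $j$ of $M$ into a transitive set $N$, such that:
\begin{enumerate}[\rm (i)]
\item $j$ has critical point $\kappa$, $j(\kappa) > \lambda$ and $j``\lambda \in N$.
\item For $X \subseteq \Pk$ in $M$, $X \in J^\ast$ if and only if $j``\lambda \in j(X)$.
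\item $H(\lambda^+) \subseteq N$, every relation on $\Pk$ that lies in $M$ lies in $N$, and $N$ satisfies $2^\lambda = \lambda^+$.
\item A subset of $\Pk$ that lies in $N$ is stationary in $N$ if and only if it is stationary.
\end{enumerate}
\end{Obs}

\Proof Take $M \prec H(\lambda^{++})$ of size $\lambda^+$ including $H(\lambda^+) \cup \{F\}$. It is transitive because $\lambda^+ \subseteq M$. Let $J$ be a normal ideal deciding all subsets of $\Pk$ in $M$. Form the ultrapower of $M$ by $J^\ast \cap M$, using the functions in $M$. It is well-founded since $J$ is countably complete. Let $N$ be its transitive collapse, and $j$ the canonical embedding. By $\kappa$-completeness $j$ is the identity on $\kappa$, and by normality the identity function represents $j``\lambda$. This gives (i) and (ii).

Since $j \res \lambda \in N$, each subset $S$ of $\lambda$ can be recovered in $N$ from $j(S)$. Hence $H(\lambda^+) \subseteq N$. We have $j(a) = j``a$ for $a \in \Pk$, so $j \res \Pk \in N$, and relations on $\Pk$ are recovered in the same way. Among them are a well-ordering of $\Pk$ of type $\lambda^+$, and a relation that indexes all subsets of $\lambda$ by members of $\Pk$. This proves (iii).

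For (iv), note that $N$ contains every $f : P_\omega(\lambda) \rightarrow \lambda$ and computes $C_f$ correctly.
\Done

\begin{Pro}\label{positive}
Suppose that $\cf(\lambda) < \kappa$, $2^\lambda = \lambda^+$ and $NPS(\kappa,\lambda)$ holds. Then $\Part^\ast(\kappa,\lambda)$ holds.
\end{Pro}

\Proof Note that $\kappa$ is inaccessible, by Observation \ref{nps} (i) and Fact \ref{mild} (i). For a regular uncountable $\alpha$, say that a cardinal $\chi > \alpha$ is \emph{bad for} $\alpha$ if $\cf(\chi) < \alpha$, $2^\chi = \chi^+$ and $\Part^\ast(\alpha,\chi)$ fails.

Suppose that $\lambda$ is bad for $\kappa$. By Observation \ref{nps} (ii), we may assume that it is the least such cardinal. Let $F : \Pk \times \Pk \rightarrow 2$ have no stationary homogeneous set, and let $M$, $J$, $j$ and $N$ be as in Observation \ref{ultra}. For $\alpha < \kappa$, let $g(\alpha)$ be the least $\chi < \kappa$ that is bad for $\alpha$, or $0$ if there is none.

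\medskip

{\bf Claim 1.} $j(g)(\kappa) = \lambda$.

\smallskip

{\bf Proof of Claim 1.} As $H(\lambda^+) \subseteq N$, no $\chi < \lambda$ is bad for $\kappa$ in $N$. By (iii) and (iv) of Observation \ref{ultra}, $F$ lies in $N$ and witnesses there that $\lambda$ is bad for $\kappa$. This proves the claim.

\medskip

Consequently the set $B = \{a \in \Pk : a \cap \kappa \in \kappa \text{ and } |a| = g(a \cap \kappa)\}$ lies in $J^\ast$. Pick $e < 2$ such that
\[ A = \{a \in B : j(F)(j(a), j``\lambda) = e\} \]
lies in $J^+$.

\medskip

{\bf Claim 2.} Let $G \subseteq A$ have size at most $\lambda$. Then $J^\ast$ contains the set of all $b$ such that for every $a \in G$, $b \not\subseteq a$, and $F(a,b) = e$ if $a \subseteq b$.

\smallskip

{\bf Proof of Claim 2.} Note that $G \in H(\lambda^+) \subseteq M$. Write $G = \bigcup_{i < \cf(\lambda)} G_i$ with $|G_i| < \lambda$, and put $u_i = \bigcup G_i$. Then $|u_i| < \lambda$. Pick $\eta_i \in \lambda \setminus u_i$. No $b$ containing every $\eta_i$ is included in a member of $G$, which takes care of the first requirement.

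For the second, it suffices to show that $j(F)(x, j``\lambda) = e$ for each $x \in j(G)$ with $x \subseteq j``\lambda$. Since $\cf(\lambda) < \kappa$, such an $x$ lies in some $j(G_i)$. Then $x \subseteq j(u_i) \cap j``\lambda = j``u_i$, so $|x| < \lambda$. On the other hand, $x \in j(B)$. Hence $\alpha = x \cap j(\kappa)$ is an ordinal, necessarily at most $\kappa$, and $x$ has size $j(g)(\alpha)$ in $N$. By Claim 1, $\alpha \neq \kappa$. Thus $\alpha < \kappa$ and $|x| = g(\alpha) < \kappa$. It follows that $x = j``a = j(a)$ for some $a \in \Pk$. By elementarity $a \in G \subseteq A$, and the claim is proved.

\medskip

Enumerate the functions from $P_\omega(\lambda)$ to $\lambda$ as $\langle f_\xi : \xi < \lambda^+ \rangle$. Inductively choose $a_\xi \in A \cap C_{f_\xi}$ in the set given by Claim 2 for $G = \{a_\zeta : \zeta < \xi\}$. Then $H = \{a_\xi : \xi < \lambda^+\}$ is stationary. If $a_\zeta \subset a_\xi$, then $\zeta < \xi$, and so $F(a_\zeta, a_\xi) = e$. This contradicts the choice of $F$.
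\Done

\begin{Pro}\label{char}
Suppose that $\kappa$ is inaccessible, $\kappa < \lambda$ and $2^{<\lambda} \leq \lambda^{<\kappa}$. Consider the following statements:
\begin{enumerate}[\rm (i)]
\item $\Part^\ast(\kappa,\lambda)$.
\item $NPS(\kappa,\lambda)$.
\item $\{\Pk\} \rightarrow [\NS^+]^2_{\lambda^{<\kappa}}$.
\end{enumerate}
Then {\rm (i)} and {\rm (ii)} are equivalent. If $\cf(\lambda) \neq \kappa$, then all three are equivalent.
\end{Pro}

\Proof If $\cf(\lambda) \geq \kappa$, then by Fact \ref{part} and Observation \ref{nps}, both (i) and (ii) say that $\kappa$ is $\lambda$-ineffable.

(i) $\rightarrow$ (iii) is clear.

(iii) $\rightarrow$ (ii), for $\cf(\lambda) \neq \kappa$: Apply Corollary \ref{ideal} with $K = \NS$.

(ii) $\rightarrow$ (i), for $\cf(\lambda) < \kappa$: By Observation \ref{nps} (i) and Corollary \ref{arith}, $2^\lambda = \lambda^+$. Now use Proposition \ref{positive}.
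\Done

\medskip

When $\cf(\lambda) < \kappa$, these statements make ineffability reflect.

\begin{Pro}\label{reflect}
Suppose that $\kappa$ is inaccessible, $\cf(\lambda) < \kappa$, $2^{<\lambda} \leq \lambda^{<\kappa}$ and $\{\Pk\} \rightarrow [\NS^+]^2_{\lambda^{<\kappa}}$ holds. Then there are stationarily many $a \in \Pk$ such that $a \cap \kappa$ is an $\ot(a)$-ineffable cardinal. If $\lambda = \beth_\omega(\kappa)$, we may also require that $\ot(a) = \beth_\omega(a \cap \kappa)$.
\end{Pro}

\Proof By Proposition \ref{char}, $NPS(\kappa,\lambda)$ holds. So $\kappa$ is $\lambda$-ineffable, and $2^\lambda = \lambda^+$ by Corollary \ref{arith}. Let $J$, $j$ and $N$ be as in Observation \ref{ultra}.

Given a list in $N$, there is $S \subseteq \lambda$ such that $\{a : s_a = S \cap a\}$ is stationary. Then $S \in N$, and this set is stationary in $N$. Thus $\kappa$ is $\lambda$-ineffable in $N$. If $\lambda = \beth_\omega(\kappa)$, this equality holds in $N$ too, since $H(\lambda^+) \subseteq N$. As $j``\lambda \cap j(\kappa) = \kappa$ and $\ot(j``\lambda) = \lambda$, the required set lies in $J^\ast$.
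\Done

\begin{Cor}\label{least}
Let $\kappa$ be the least cardinal that is $\beth_\omega(\kappa)$-ineffable, and put $\lambda = \beth_\omega(\kappa)$. Then $\{\Pk\} \rightarrow [\NS^+]^2_{\lambda^+}$ fails, and hence so does $\Part^\ast(\kappa,\lambda)$.
\end{Cor}

\Proof $\kappa$ is inaccessible, $\lambda$ is a strong limit cardinal of cofinality $\omega$, and $\lambda^{<\kappa} = \lambda^+$ by Corollary \ref{arith}. If the relation held, Proposition \ref{reflect} would contradict the minimality of $\kappa$.
\Done

\medskip

Such a $\kappa$ exists as soon as there is a supercompact cardinal.

\medskip

{\bf QUESTION.} Is (iii) of Proposition \ref{char} equivalent to (i) when $\cf(\lambda) = \kappa$?

\section{Piece selection}

We end with the principles studied in \cite{FM,Piece}. The proof of the first result again lets each $a \in \Pk$ guess the outcome of the selection.

\begin{Def}
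$PS^+(\kappa,\kappa,\lambda)$ is the following assertion. Whenever each $a \in \Pk$ is assigned a partition $Q_a$ of $\Pk$ into fewer than $\kappa$ pieces, there are a cofinal $B \subseteq \Pk$ and pieces $h(a) \in Q_a$ such that for all $a, b \in B$, some member of $h(a) \cap h(b)$ includes $a \cup b$.
\end{Def}

\begin{fact}\label{fm}
{\rm (\cite{FM}; see \cite[Fact 7.3]{Piece})} If $\kappa$ is inaccessible, then $PS^+(\kappa,\kappa,\lambda)$ is equivalent to the mild $\lambda^{<\kappa}$-ineffability of $\kappa$.
\end{fact}

\begin{Pro}\label{ps}
Put $\chi = (2^{<\kappa})^+$. If $2^\chi \leq \lambda$ and $PS^+(\kappa,\kappa,\lambda)$ holds, then $\kappa$ is inaccessible.
\end{Pro}

\Proof Suppose that $2^\sigma \geq \kappa$ for some infinite cardinal $\sigma < \kappa$. For each $c \in \Pk$, fix a one-to-one $r_c : c \rightarrow {}^\sigma 2$. Let $\langle Z_\alpha : \alpha < \lambda \rangle$ list all subsets of $\chi$. For $a \in \Pk$ we have $2^{|a|} < \chi$, so there are distinct $\xi_a, \eta_a < \chi$ such that for all $\alpha \in a$,
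\begin{equation}\label{twins}
\xi_a \in Z_\alpha \iff \eta_a \in Z_\alpha.
\end{equation}

For $i < \sigma$ and $e < 2$, let $Q_a^{i,e}$ be the set of all $c$ containing $\xi_a$ and $\eta_a$ such that $r_c(\xi_a)$ and $r_c(\eta_a)$ first differ at $i$, and $r_c(\xi_a)(i) = e$. Let $Q_a$ consist of the nonempty sets $Q_a^{i,e}$, together with $R_a = \{c : \{\xi_a, \eta_a\} \not\subseteq c\}$. Take $B$ and $h$ as in the definition of $PS^+$.

If $a \in B$, then $h(a) \neq R_a$, since some $b \in B$ contains $\xi_a$ and $\eta_a$, and some member of $h(a)$ includes $b$. As $\Ik$ is $\kappa$-complete, we may shrink $B$ so that for some fixed $i$ and $e$, $h(a) = Q_a^{i,e}$ for all $a \in B$.

Given $a, b \in B$, pick $c \in h(a) \cap h(b)$. Then $r_c(\xi_a)(i) = e \neq r_c(\eta_b)(i)$, and so $\xi_a \neq \eta_b$. Let $\alpha$ be such that $Z_\alpha = \{\xi_a : a \in B\}$, and take $b \in B$ with $\alpha \in b$. Then $\xi_b \in Z_\alpha$ and $\eta_b \notin Z_\alpha$, contrary to (\ref{twins}).
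\Done

\begin{Cor}\label{pscor}
$PS^+(\kappa,\kappa,\lambda)$ holds for every $\lambda \geq \kappa$ if and only if $\kappa$ is strongly compact.
\end{Cor}

\Proof By Proposition \ref{ps} and Facts \ref{fm} and \ref{mild} (ii).
\Done

\medskip

Matet \cite{Piece} also asked whether the following two principles can be separated.

\begin{Def}
Consider sequences $\langle Q_\alpha : \alpha < \kappa \rangle$, where $Q_\alpha$ partitions $\kappa \setminus \alpha$ into fewer than $\kappa$ pieces. $PS^+(\kappa,\kappa)$ says that for each such sequence, one can select pairwise intersecting pieces from $\kappa$ many of the $Q_\alpha$. $IE(\kappa,\kappa,I_\kappa)$ says that for each such sequence, some proper filter on $\kappa$ contains all final segments and a piece of every $Q_\alpha$.
\end{Def}

\begin{fact}\label{boos}
{\rm (\cite{Boos}, \cite[Observation 3.14]{Piece})} If $\kappa$ is weakly compact, then $IE(\kappa,\kappa,I_\kappa)$ holds after $\kappa^+$ Cohen reals are added.
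\end{fact}

\begin{Obs}
Let $\kappa$ be weakly compact, and let $V[G]$ be obtained by adding exactly $\kappa$ Cohen reals. Then in $V[G]$, $PS^+(\kappa,\kappa)$ holds and $IE(\kappa,\kappa,I_\kappa)$ fails.
\end{Obs}

\Proof Work in $V[G]$, and let $\langle Q_\alpha : \alpha < \kappa \rangle$ be given. By Fact \ref{boos}, the forcing that adds $\kappa^+$ further Cohen reals has a name $\dot h$ for a selection of pairwise intersecting pieces from all the $Q_\alpha$. For $\alpha < \kappa$, let $p_\alpha$ decide $\dot h(\alpha)$. By the $\Delta$-system lemma, $\kappa$ many of the $p_\alpha$ are pairwise compatible, and the corresponding pieces pairwise intersect. So $PS^+(\kappa,\kappa)$ holds.

Now let $\langle r_\alpha : \alpha < \kappa \rangle$ enumerate ${}^\omega 2$ without repetitions. Let $Q_\alpha$ consist of $\{\alpha\}$ and the nonempty sets of the form $\{\gamma > \alpha : r_\gamma \text{ first differs from } r_\alpha \text{ at } n\}$. Suppose that a proper filter contains all final segments and a piece $h(\alpha)$ of each $Q_\alpha$. Then $h(\alpha) \neq \{\alpha\}$, so there is a finite sequence $s_\alpha$ that is an initial segment of $r_\gamma$ for all $\gamma \in h(\alpha)$, but not of $r_\alpha$. The $s_\alpha$ are pairwise compatible, and hence some real extends them all. This real differs from every $r_\alpha$, which is impossible.
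\Done

\medskip

The other two questions of \cite{Piece} are not settled here. They ask whether the tree property implies $PS(\kappa,\kappa)$, and at which least cardinals the piece selection principles can hold.

\end{document}
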